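\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sp}{\mathbb S^3}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}

\title{\scshape Triangulations of the 3-Sphere\\ in which Every Edge is a Given Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every knot $K$ we construct a one-vertex triangulation of the $3$-sphere all of whose edges have knot type $K$. Its $2$-skeleton embeds in the $3$-sphere in only one way, and contracting any edge of it gives a $2$-complex that embeds in no $3$-manifold. This strengthens results of Carmesin and Lichev, of Burton and He, and of Ibarra, Mathews, Purcell and Spreer.
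\end{abstract}

\section{Introduction}

In a triangulation of the $3$-sphere with a single vertex, every edge is a knot. Must one of these knots be simple?

The question arises from the Polynomial Sphere Recognition Problem, which asks for a polynomial time algorithm that recognises triangulations of $\Sp$. Recognition is decidable by work of Rubinstein and Thompson \cite{Tho}, and it lies in NP \cite{Sch}. Zentner \cite{Zen} placed it in co-NP under the generalised Riemann Hypothesis, and Baldwin and Sivek \cite{BS} recently made this unconditional. One might hope to find a fast algorithm that repeatedly contracts a well-chosen edge of the $2$-skeleton. Contracting an edge that is not a loop preserves embeddability, so the test case for this idea is a complex with one vertex.

Carmesin and Lichev \cite{CL} constructed a simply connected $2$-complex $C$ that embeds in $\Sp$, such that each edge $e$ is knotted in every embedding and $C/e$ does not embed in $\Sp$. Their complex is not the $2$-skeleton of a triangulation, and the knot types of its edges are not prescribed. For triangulations, two kinds of results are known. Starting from a computer search, Burton and He \cite{BH} obtained infinitely many one-vertex triangulations of $\Sp$ with no unknotted edge, again without prescribing the knots. Ibarra, Mathews, Purcell and Spreer \cite{IMPS} showed that any given knot occurs as \emph{one} edge of some one-vertex triangulation; Lin and Spreer \cite{LS} give small examples for torus knots.

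We prescribe \emph{all} edges at once, while keeping every conclusion of \cite{CL}.

\begin{theorem}\label{main}
Let $\K$ be a nonempty finite set of knot types. There are infinitely many one-vertex triangulations of $\Sp$ whose $2$-skeleton $C$ has the following properties.
\begin{enumerate}[(1)]
\item The set of knot types formed by the edges of $C$ is exactly $\K$.
\item Every embedding of $C$ in $\Sp$ extends to a homeomorphism of $\Sp$.
\item For every edge $e$, the $2$-complex $C/e$ does not embed in any $3$-manifold.
\end{enumerate}
\end{theorem}

The complex $C$ is simply connected, and by (2) its edges form the same knots in all embeddings, up to a simultaneous reflection. So any $\K$ that omits the unknot gives the main theorem of \cite{CL}. For $\K=\{K\}$ every edge is the knot $K$; we know of no earlier triangulation with this property for a nontrivial $K$. The case of the unknot is of interest too. Contrary to a side remark in the introduction of \cite{CL}, it shows that unknotted edges do not guarantee the existence of an embeddable contraction.

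The construction extends to all closed $3$-manifolds. A knot in a $3$-manifold has $K$ as a \emph{local summand} if some ball meets it in a single arc of knot type $K$.

\begin{theorem}\label{other}
Let $M$ be a closed connected $3$-manifold and let $K$ be a knot type. There are infinitely many one-vertex triangulations of $M$ in which every edge has $K$ as a local summand and whose $2$-skeleton satisfies (3).
\end{theorem}

Burton and He \cite{BH} gave examples of one-vertex triangulations of lens spaces with no core edge, and of small Seifert fibre spaces with no edge isotopic to a fibre. By Corollary~\ref{core}, such triangulations exist for all irreducible orientable manifolds of these kinds.

In Section~\ref{statement} we reduce Theorem~\ref{main} to one theorem and two lemmas, which are proved in Sections~\ref{construction}, \ref{unique} and~\ref{contract}. Theorem~\ref{other} is proved in Section~\ref{manifolds}, and Section~\ref{conclusion} lists some questions.

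\section{Precise statement of the results}\label{statement}

We first sketch the construction. Dually, a one-vertex triangulation is a ball that fills $\Sp$ and touches itself along discs, one disc for each edge. Our ball consists of a central part, the floor, and many legs. Each leg is tied in one knot and then spreads out into thin columns, which fill the remaining space. As in \cite{CL}, the point is that the loop closed by any contact must run through one of these knots.

A loop through two legs would normally pick up two knots. To prevent this, we write each knot as a straight arc $\alpha$ followed by an arc $\beta$ without self-crossings. Of any two legs, exactly one runs parallel to the arc $\alpha$ of the other. In a loop that contains both legs the parallel arcs cancel, and $\beta$ alone is unknotted, so only one knot survives. The same cancellation deals with columns that touch a leg halfway through its knot. For this, every leg needs other legs running along its arc $\alpha$, and so we arrange the legs cyclically.

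Two further precedents should be mentioned. Kinoshita \cite{Kin} showed that the constituent knots of a $\theta_n$-curve can be prescribed arbitrarily, which is the analogue of (1) for the edges of a single simplex. Running thin tubes along a spine to control the dual edges is a known technique; see for example \cite{KSS}.

\medskip

All spaces and embeddings are piecewise linear. A \emph{triangulation} is a collection of tetrahedra whose faces are glued in pairs. The \emph{link graph} $L$ of a one-vertex triangulation has two vertices $e^+,e^-$ for each edge $e$, and one edge for each corner of a triangle. It triangulates a small sphere around the vertex, and its faces are the corners of the tetrahedra. An edge of $L$ is \emph{simple} if no other edge has the same endvertices.

\begin{definition}
A one-vertex triangulation is \emph{neat} if
\begin{enumerate}[(N1)]
\item the six edges of each tetrahedron are distinct;
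\item each triangle has a corner that is a simple edge of $L$;
\item each tetrahedron has a corner that is bounded by three simple edges of $L$.
\end{enumerate}
\end{definition}

\begin{definition}
A one-vertex triangulation is \emph{spread} if $L$ contains a $5$-connected simple triangulation $H$ of the sphere with the following property. For every edge $e$, any closed face of $H$ containing $e^+$ and any closed face of $H$ containing $e^-$ have distance at least $3$ in $H$.
\end{definition}

\begin{theorem}\label{build}
For every nonempty finite set $\K$ of knot types there are neat and spread one-vertex triangulations of $\Sp$, with arbitrarily many tetrahedra, whose edges form exactly the knot types in $\K$.
\end{theorem}

\begin{lemma}\label{uniquelemma}
Let $C$ be the $2$-skeleton of a neat triangulation of $\Sp$. Then every embedding of $C$ in $\Sp$ extends to a homeomorphism of $\Sp$.
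\end{lemma}

\begin{lemma}\label{contractlemma}
Let $C$ be the $2$-skeleton of a spread triangulation that satisfies (N1). Then for no edge $e$ does $C/e$ embed in a $3$-manifold.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} assuming these three results]
The triangulations of Theorem~\ref{build} satisfy (1). Lemma~\ref{uniquelemma} gives (2), and Lemma~\ref{contractlemma} gives (3).
\end{proof}

We use three known facts. The first is that a knot in $\Sp$ on which the height function has only one local minimum is trivial. Likewise, an arc properly embedded in a ball is unknotted if its distance from the boundary first increases and then decreases. Level stretches are allowed in both statements, since a small perturbation removes them.

The second is due to Hotz \cite{Hotz}; see also \cite{BM}.

\begin{lemma}\label{hotz}
Every knot has a diagram that is the union of two arcs without self-crossings.
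\end{lemma}

The third is the duality between spines and triangulations \cite[Section~1.1]{Mat}. A compact polyhedron $P$ in a closed $3$-manifold $M$ is \emph{simple} if it looks locally like a plane, like three half-planes meeting in a line, or like the cone over the complete graph on four vertices. Accordingly it consists of \emph{regions}, \emph{triple lines} and \emph{true vertices}.

\begin{lemma}\label{dual}
Let $P\subset M$ be a simple polyhedron with a true vertex, such that $M\setminus P$ is an open ball and all regions are open discs. Then $P$ is dual to a one-vertex triangulation of $M$. The edge dual to a region is isotopic to the knot that crosses this region once and is otherwise an unknotted arc in the ball.
\end{lemma}

Triangles are dual to triple lines, and tetrahedra to true vertices. The vertices of $L$ correspond to the two sides of each region, its edges to the three sides of each triple line, and its faces to the four sides of each true vertex.

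\section{Proof of Theorem~\ref{build}}\label{construction}

Let $\Sigma$ be a $2$-sphere, fix $h>4$, and write
\[
\Sp=O^-\cup(\Sigma\times[0,h])\cup O^+ .
\]
The balls $O^-$ and $O^+$ are the \emph{floor} and the \emph{ceiling}. The two coordinates of a point of $\Sigma\times[0,h]$ are its \emph{shadow} and its \emph{height}; we extend the height radially over both balls. The \emph{sky} is the ball $(\Sigma\times[4,h])\cup O^+$.

Fix a large integer $r$ and put $N=2r+1$. The \emph{colours} are $1,\dots,N$, taken modulo $N$. Assign a knot type $K_j\in\K$ to each colour $j$, using all of $\K$. We say that $m$ \emph{passes} $i$ if $i\in\{m+1,\dots,m+r\}$. Of any two distinct colours, exactly one passes the other.

\medskip
\noindent\textbf{The legs.}
Take an annulus $A=(\mathbb R/N\mathbb Z)\times[-2,2]$ in $\Sigma$, with coordinates $(x,y)$. The \emph{axis} is the circle $y=0$. \emph{Lane $j$} is the circle $y=y_j$, where $y_j=(-1)^jj/(N+1)$ for $1\le j\le N$. \emph{Room $j$} is the rectangle $[j,j+\frac12]\times[-2,2]$.

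Take a diagram of $K_j$ as in Lemma~\ref{hotz} and cut it open at a common endpoint of its two arcs. Redraw it in room $j$, running from the left side to the right side, so that the first arc is $\alpha_j=[j,j+\frac14]\times\{0\}$ and the second arc $\beta_j$ ends at $(j+\frac12,y_j)$. After widening a thin neighbourhood of the axis, we may assume that $\beta_j$ meets the band $|y|\le1$ only in
\begin{itemize}
\item segments with constant $x$ that cross the whole band;
\item an initial piece on the line $x=j+\frac14$, and a final piece to the right of this line.
\end{itemize}

\emph{Leg $j$} is the following arc in $\Sigma\times[0,3]$. It starts on the floor at the left end of $\alpha_j$, its \emph{foot}, and at once climbs to height $2$. It follows $\alpha_j$ at height $2$, then $\beta_j$, and then lane $j$ at height $2$ until $x=j+r+\frac34$. Where $\beta_j$ passes under $\alpha_j$ in the diagram, the leg crosses the whole band at height $1$. All other parts of $\beta_j$ in the band are at height $3$, apart from short slopes at the two ends of $\beta_j$ that meet no other lane.

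The legs are disjoint. If $m$ passes $i$, then leg $m$ runs through room $i$ in its lane, while leg $i$ does not enter room $m$.

\medskip
\noindent\textbf{The cells and their colours.}
Let $H$ be the triangulation of $\Sigma$ obtained by dividing each face of an icosahedron into $n^2$ triangles. No cycle of length at most four separates $H$, so $H$ is $5$-connected. Let $G$ be the dual cubic graph. Its faces, the \emph{cells}, are pentagons and hexagons. We place $A$ inside one face of the icosahedron, and take $n$ so large that the cells are much smaller than all distances in the drawing above. Two sets are \emph{far apart} if their distance in $G$ is at least $10$.

A \emph{wire} is an arc in $G\times[0,h]$ whose shadow is a walk in $G$ without backtracking, and which crosses each edge of this walk with linearly varying height. It \emph{touches} a cell if its shadow meets that cell. A \emph{run} is a maximal subwalk along the boundary of one cell. A \emph{zigzag} is a walk that turns left and right alternately.

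Near $A$ the graph $G$ is a hexagonal grid. Replace the axis, the lanes and the arcs $\beta_j$ by nearby cycles and paths of $G$ made of long zigzags, which meet only near the points where the original curves met. We do this so that all runs have at most three edges and every leg ends with a zigzag. The legs are now disjoint wires, and each cell lies on one side of the axis.

At the last vertex of leg $m$, one of the three cells does not contain the last edge. This is the \emph{root cell} of $m$, and it receives the colour $m$. For the other cells we specify which colours are allowed.
\begin{itemize}
\item A cell disjoint from $A$ may have any colour.
\item A cell that meets $A$ may have the colour $m$ if it meets the part $m+\frac34\le x\le m+r+\frac34$ of $A$ and the axis separates it from lane $m$.
\end{itemize}
Every such cell has at least $r/2-1$ allowed colours. The number of cells that are not far from a given cell is bounded by an absolute constant. As $r$ is large, we can colour greedily so that any two cells of the same colour are far apart.

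\begin{observation}\label{touch}
A root cell touches only its own leg, and only at its end. If any other cell of colour $m$ touches leg $i$, then either $m$ passes $i$, or $i$ passes $m$ and the contact lies beyond room $m$ on leg $i$.
\end{observation}

\begin{proof}
The first statement is clear. In the part of $A$ where the colour $m$ is allowed, leg $m$ runs in its lane, on the other side of the axis. So $i\ne m$. Suppose that $i$ passes $m$, and choose representatives with $i<m\le i+r$. Leg $i$ lies in $i\le x\le i+r+\frac34$. Up to a small error, the cell lies in $m+\frac34\le x\le m+r+\frac34$. Since $m+r+\frac34\le i+N-\frac14$, the contact lies beyond room $m$.
\end{proof}

\noindent\textbf{The remaining wires.}
For each colour, list its cells $c_1,c_2,\dots$, beginning with the root cell. Join $c_s$ to $c_{s+1}$ by a shortest path in $G$ among those that avoid the other cells of this colour. Such a path exists because these cells are far apart. Lift it to a horizontal wire, called a \emph{connector}, which has the same colour. All connectors are placed at distinct heights in $(4,h)$, increasing with $s$ within each colour.

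The last wire is the \emph{cutter}. It has no colour and rises strictly from the floor to the ceiling. Until it reaches height $4$ it stays far from $A$. A \emph{tour} is a stretch of the cutter that traverses every edge of $G$. We require a tour between height $4$ and the lowest connector, one between any two consecutive connectors, and one above the highest connector. The first run of the cutter lies below all tours, and its last run lies above them. It crosses the height of each connector over an edge not used by that connector, so all wires are disjoint.

\begin{lemma}\label{wires}
The cutter can be chosen so that the following hold.
\begin{enumerate}[(W1)]
\item Every run of a wire has at most three edges. The runs at the ends of the connectors and at the last vertices of the legs have at most two.
\item Any two ends of wires either have shadows that are far apart or have a tour between their heights.
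\end{enumerate}
\end{lemma}

\begin{proof}
Property (W2) holds by construction, as does (W1) for the legs.

Consider a run of a connector along a cell $k$. If $k$ is adjacent to one of the avoided cells, then two consecutive corners of $k$ are unavailable, so the run has at most three edges. Otherwise a run of four or more edges could be replaced by the shorter way around $k$. A run of three edges starting on $c_s$ could be shortened by starting at the other common corner of $c_s$ and $k$. The same holds at $c_{s+1}$.

For the cutter we need a walk that never makes three equal turns in a row. Every zigzag is periodic. While following one, we may repeat a turn at any vertex and continue along the zigzag that results. If we complete a full period between two such switches, no three consecutive turns are equal. Whenever a directed edge can be reached in this way, so can both of its successors. Hence we can always go on to reach any edge of $G$, which suffices to make the tours and to avoid the connectors.
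\end{proof}

\noindent\textbf{The triangulation.}
The simple polyhedron $(\Sigma\times\{0,h\})\cup(G\times[0,h])$ divides $\Sp$ into the floor, the ceiling and one \emph{prism} over each cell. We use the same letter for a cell and its prism, and call the rectangle over an edge of $G$ a \emph{wall}. From these balls carve out a thin regular neighbourhood of each wire, its \emph{tube}. The floor, the ceiling, the prisms and the tubes are the \emph{chambers}. Prisms and tubes inherit their colours from cells and wires. The floor, the ceiling and the tube of the cutter are colourless.

The boundaries of the chambers form a simple polyhedron $P_1$. Its regions are discs of four kinds.
\begin{itemize}
\item \emph{Doors}, one at each end of a wire. At the floor or the ceiling, the door is a triangle between the tube and that ball. At any other end it is a bigon between the tube and the prism that does not contain the end edge of the wire; we call it a door of this prism.
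\item \emph{Wall pieces}, between two prisms. These are the pieces into which the wires cut the walls.
\item \emph{Caps}, between a prism and the floor or the ceiling.
\item \emph{Strips}, between a tube and a prism, one for each run. At an end on the floor or the ceiling, the cell that does not contain the end edge contributes a small triangular strip.
\end{itemize}
Let $P$ be the simple polyhedron obtained from $P_1$ by removing all doors. By Observation~\ref{touch} and the choice of the connectors, every region of $P_1$ other than a door separates two chambers of different colours, or a coloured chamber from a colourless one.

\begin{lemma}\label{isdual}
The polyhedron $P$ is dual to a one-vertex triangulation $\T$ of $\Sp$, and $\T$ satisfies (N1).
\end{lemma}

\begin{proof}
The doors join the chambers in the pattern of a tree. One branch leads from the floor through the cutter to the ceiling. For each colour, one branch leads from the floor through the leg and then alternately through the prisms and connectors of that colour. So $\Sp\setminus P$ is an open ball.

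Removing a door glues each strip at this door, along an arc, to a wall piece or a cap. No strip meets two doors. Hence each region of $P$ is a single strip, or a wall piece or cap with some strips attached, and so it is a disc. Lemma~\ref{dual} applies.

Label each region of $P_1$ other than a door by the set of colours of the two chambers that it separates. For a strip that gets glued to a cap of the floor, omit the colour of the leg. Glued regions have equal labels, so the regions of $P$ are labelled. At a true vertex of $P$ there are three chambers of distinct colours $a,b,c$, and a fourth that is colourless or has a further colour $d$. The six regions there have the labels $\{a,b\}$, $\{b,c\}$, $\{a,c\}$, and $\{z\}$ or $\{z,d\}$ for $z=a,b,c$. These are distinct, which proves (N1).
\end{proof}

The number of tetrahedra of $\T$ tends to infinity with $n$. We now determine its edges.

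\begin{lemma}\label{types}
Every edge of $\T$ has one of the knot types $K_m$, and each $K_m$ occurs.
\end{lemma}

\begin{proof}
Let $\rho$ be a region of $P_1$ other than a door, and let $\gamma$ be the edge dual to the region of $P$ containing $\rho$. Up to isotopy, $\gamma$ crosses $\rho$ once and otherwise follows the tree of chambers, along an unknotted arc in each chamber that it visits. The two chambers at $\rho$ do not lie on the same branch, so $\gamma$ visits the floor.

\emph{A normal form.} A \emph{strand} is an arc from the floor to height $4$ of the following kind. It follows an initial part, possibly empty, of a leg or of the cutter. If it has not yet reached height $4$, it then takes a short step into a prism and continues along a vertical \emph{ray} in the interior of that prism. We claim that $\gamma$ is isotopic to the union of two strands, an unknotted arc in the floor, and an unknotted arc in the sky.

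The way from the floor to a prism of colour $m$ follows all of leg $m$ and a ray in the root cell. It then rises through the prisms and connectors of colour $m$. The \emph{entry height} of the prism is the height of the connector through which this way enters it, or $4$ for the root cell. There are three cases.
\begin{itemize}
\item If $\rho$ is a wall piece, then no wire used by $\gamma$ runs in its wall. So we may slide the crossing point along the wall to a level between the two entry heights.
\item If $\rho$ is a strip or a cap that meets the sky, we cross it in the sky, and move vertically in the adjacent prism to its entry height.
\item Otherwise $\rho$ separates a prism from the floor, from a leg, or from a low part of the cutter. We let $\gamma$ rise from $\rho$ along a ray in this prism, and go on to the entry height.
\end{itemize}
In each case the part of $\gamma$ in the sky first rises and then falls, so it is unknotted. This proves the claim. By Observation~\ref{touch}, one of the following holds.
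\begin{enumerate}[(i)]
\item One strand follows all of some leg $m$, and the other follows no leg. If the latter has a ray, this ray lies in a prism of colour $m$.
\item The strands follow legs $m$ and $i$, where $m$ passes $i$, and the strand on leg $m$ continues beyond room $i$. At least one of them follows its whole leg. If the other stops early, its ray lies in a prism that has the colour of the whole leg.
\end{enumerate}
We show that in both cases $\gamma$ has type $K_m$. As (i) occurs for the floor cap of any cell of colour $m$, this proves the lemma.

\emph{Splitting off $K_m$.} Consider the box
\[
X=[m-\tfrac18,m+\tfrac58]\times[-2,2]\times[-1,\tfrac72],
\]
where negative heights refer to a collar in the floor. No ray meets $X$, by the colouring rule and the positions of the root cells. Neither does the cutter. In case (ii), write $m<i\le m+r$. Then leg $i$ lies in $m+1\le x\le m+N-\frac14$, so it misses $X$ as well. Let the arc in the floor run from the foot of leg $m$ to the right side of $X$, underneath room $m$, and not return to $X$. Then $\gamma\cap X$ is a single arc of type $K_m$. Thus $\gamma=K_m\#\gamma'$, where $\gamma'$ is obtained by replacing the beginning of leg $m$ by an arc that climbs directly from the floor to lane $m$. It remains to show that $\gamma'$ is trivial.

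In case (i), and in case (ii) if the second strand stops before $\beta_i$, the height never decreases along either strand of $\gamma'$. So $\gamma'$ is trivial.

\emph{The cancellation.} Assume now that (ii) holds and that $\gamma'$ contains part of $\beta_i$. Let $D$ be the horizontal rectangle at height $2$ between $\alpha_i$ and lane $m$. Its left side lies just after the initial climb of leg $i$, and its right side lies just before the end of $\alpha_i$. The arc $\beta_i$ misses $D$, since it crosses the shadow of $D$ at heights $1$ and $3$ only. The rays miss the shadow of $D$. Indeed, a ray over room $i$ lies in a prism of colour $m$, and the axis separates its cell from lane $m$.

Consider the subarc of $\gamma'$ that runs through the floor and joins the two left corners of $D$. The rest of $\gamma'$ does not pass underneath this subarc or underneath the left side of $D$. So an isotopy moves the subarc onto the left side of $D$. Now $\gamma'$ meets $D$ in exactly three sides, and we push these across $D$ onto the right side.

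Apart from the rays and the arc in the sky, the resulting knot consists of two arcs. The first, $\lambda$, lies at height $2$ and follows the right side of $D$ and then lane $m$. The second, $\mu$, begins at the end of $\alpha_i$ and follows $\beta_i$ and possibly lane $i$. The shadow of $\mu$ has no self-crossings. Wherever it crosses the shadow of $\lambda$, the arc $\mu$ is at height $3$. Hence we can lift all of $\mu$ vertically to height $3$, leaving a short slope down to $\lambda$. The height now has only one local minimum, so $\gamma'$ is trivial.
\end{proof}

\begin{lemma}\label{isspread}
The triangulation $\T$ is spread.
\end{lemma}

\begin{proof}
The sides of the floor caps that face the floor form a copy of $H$ in $L$. Each branch of the tree of chambers is attached to the floor at a vertex of $G$, that is, at a face of $H$. All other vertices of $L$ lie in the interior of the face at which their branch is attached. Distinct branches are attached at distant faces.

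If a region of $P$ contains no floor cap, its two sides belong to different branches. If it contains the floor cap of a cell $c$ of colour $m$, then one side is the vertex $c$ of $H$, and the other lies in the face at the foot of leg $m$. By the colouring rule, $c$ is distant from this foot. As $n$ is large, all these distances are as large as required.
\end{proof}

It remains to prove (N2) and (N3). A triple line of $P$ on the boundary of a prism $k$ is \emph{doubled at $k$} if its side facing $k$ is not a simple edge of $L$. Consider an end of a wire on the floor or the ceiling. The two prisms that contain the end edge are \emph{exceptional}. For each of them, the region of $P$ containing its cap at this end is its \emph{exceptional region}.

\begin{lemma}\label{doubled}
If a triple line is doubled at $k$, then
\begin{enumerate}[(a)]
\item it contains a vertical segment that ends at a door of $k$, or
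\item $k$ is exceptional and the line borders an exceptional region of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the sides of regions that face $k$, only those of the two wall pieces beside a door of $k$ continue beyond the boundary of $k$, onto the tube at this door. The lines between these two pieces are as in (a). So it suffices to compare triple lines on the boundary of $k$.

First consider $P_1$. Two pieces of adjacent walls meet in vertical segments over a corner of the cell. A wire that passes or ends over this corner cuts one of the two walls, unless it ends at a door of $k$. So outside case (a), two wall pieces share at most one segment. A strip borders the pieces directly above and below it, and one piece of the next wall at each end of its run. By (W1) all these are distinct, since $k$ has at least five walls. A cap borders one piece of each wall, and two strips on $k$ are never adjacent. Thus no further pair of regions is adjacent twice.

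Now remove the doors. Suppose that a wire arrives along wall $1$ of $k$ at a door of the prism behind wall $0$, where the walls of $k$ are numbered cyclically. Its strip $s$ is glued to a piece $p$ of wall $0$. By (W1), the strip $s$ borders only pieces of the walls $1,2,3$ besides $p$. The wall pieces bordering $p$ lie on the walls $1$ and $-1$. Hence the only common neighbours of $s$ and $p$ are the two pieces of wall $1$ directly above and below $s$. For each of them the two triple lines merge into one.

Suppose that $s'$ and $p'$ are another such pair on $k$. The strips $s$ and $s'$ are horizontal, and by (W2) there is a tour between their heights. This tour cuts every wall, so $s$ does not border $p'$ and $s'$ does not border $p$. Hence $s\cup p$ and $s'\cup p'$ meet only where $p$ and $p'$ do.

Finally, a door on the floor or the ceiling glues a strip to a cap. If the strip is the small triangle, no new adjacency arises. Otherwise the result is an exceptional region, and we are in case (b).
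\end{proof}

\begin{corollary}\label{isneat}
The triangulation $\T$ is neat.
\end{corollary}

\begin{proof}
We have (N1) by Lemma~\ref{isdual}.

For (N2), first consider a triple line that contains a vertical segment. It lies on three prisms and borders no exceptional region. By (W2), the segment does not have doors at both ends, so the line is doubled at no more than one prism. Any other triple line lies on two prisms. If it were doubled at both, these would be the exceptional prisms of one wire end. The line would then separate an exceptional region from the piece of their common wall directly above or below the wire. But each of these two pieces meets the exceptional region in a single triple line of $P$.

For (N3), note that each true vertex lies on three prisms and is an end of exactly one vertical segment. So at most one of its three corners facing a prism contains a line as in (a). At most two of them contain a line as in (b). The two cases do not occur together: if the vertex borders an exceptional region, then by (W2) and the position of the tours its vertical segment does not end at a door of a prism. So one of the three corners is bounded by simple edges.
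\end{proof}

Lemmas~\ref{isdual}, \ref{types} and~\ref{isspread} and Corollary~\ref{isneat} together prove Theorem~\ref{build}.\qed

\section{Proof of Lemma~\ref{uniquelemma}}\label{unique}

Simply connected $2$-complexes with $3$-connected link graphs embed uniquely; see \cite{CL,GK}. Our link graph has separating cycles of length two around the tubes, so we use a counting argument instead. By (N1), each triangle has three distinct edges, and so $L$ has no loops.

\begin{observation}\label{peripheral}
A face of $L$ bounded by three simple edges is a face in every embedding of $L$ in the $2$-sphere.
\end{observation}

\begin{proof}
The complement of the face is a triangulated disc in which every interior edge has an interior endvertex. The interior vertices of any one triangle are pairwise adjacent, and two triangles that share an interior edge share an interior vertex. So the interior vertices span a connected graph. In any embedding, the rest of $L$ therefore lies on one side of the three edges.
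\end{proof}

\begin{proof}[Proof of Lemma~\ref{uniquelemma}]
Let $t$ be the number of tetrahedra, so that $C$ has $2t$ triangles. Let $\iota$ be an embedding of $C$ in $\Sp$. By Alexander duality its complement has $t$ components. As $C$ is connected and simply connected, a regular neighbourhood of $\iota(C)$ is bounded by $t$ spheres, and these bound $t$ complementary balls. The spheres are tiled by the $4t$ sides of the triangles of $C$. The vertices of these tilings correspond to the faces of the embedding of $L$ induced by $\iota$.

Each sphere has an even number of tiles. Suppose that one has only two. Two edges of the same tile cannot be glued together, as they are distinct edges of $C$. So the two tiles are glued along all three edges. They are not the two sides of one triangle, since by (N1) no edge has degree one. Hence they come from distinct triangles whose corners are pairwise parallel in $L$, contradicting (N2). So every sphere has at least four tiles, and therefore exactly four.

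Let $\tau$ be a tetrahedron. By (N3) and Observation~\ref{peripheral}, three faces of $\tau$ are tiles around a vertex of degree three in one of the spheres. Their three outer edges are distinct, so they are all glued to the fourth tile. The corners of this tile then have the same endvertices in $L$ as the corners of the fourth face of $\tau$. By (N2) it is that face. Thus the sphere is tiled exactly as $\partial\tau$.

Distinct tetrahedra give distinct spheres, as otherwise the triangulation would be the double of a tetrahedron and have four vertices. So the tetrahedra correspond bijectively to the complementary balls. Extending $\iota$ over each tetrahedron by coning gives a homeomorphism of $\Sp$.
\end{proof}

\section{Proof of Lemma~\ref{contractlemma}}\label{contract}

As in \cite{CL}, the obstruction is a nonplanar link graph. By (N1), a triangle at $e$ contains $e$ only once. Its two corners at $e$ are edges $e^+z^+$ and $e^-z^-$ of $L$, with $z^+,z^-\notin\{e^+,e^-\}$. The link graph $L_e$ of $C/e$ is obtained from $L$ by deleting $e^+$ and $e^-$ and adding the edge $z^+z^-$ for each such triangle.

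\begin{proof}[Proof of Lemma~\ref{contractlemma}]
Fix one triangle at $e$. Let $F^+$ and $F^-$ be closed faces of $H$ that contain the edges $e^+z^+$ and $e^-z^-$, respectively. They have distance at least $3$ in $H$.

The part of $L$ in $F^+$ is a triangulated disc without loops, so it stays connected when $e^+$ is deleted. Hence it contains a path that avoids $e^+$, leads from $z^+$ to a vertex $a$ of $H$, and meets $H$ only in $a$. Similarly, $F^-$ contains such a path from $z^-$ to a vertex $b$ of $H$. Let $H'$ be obtained from $H$ by deleting those of $e^+,e^-$ that belong to it. Together with the edge $z^+z^-$, the two paths form a path in $L_e$ from $a$ to $b$ that meets $H'$ only in its ends.

The graph $H'$ is $3$-connected, so by Whitney's theorem it has a unique embedding in the sphere. Each of its faces is a face of $H$ or is bounded by the neighbours of a deleted vertex. So two vertices on a common face have distance at most $2$ in $H$, and $a$ and $b$ lie on no common face. Therefore $L_e$ is not planar. An embedding of $C/e$ in a $3$-manifold would embed $L_e$ in a small sphere around the vertex, so there is none.
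\end{proof}

\section{Proof of Theorem~\ref{other}}\label{manifolds}

We replace the ceiling by the complement of a ball in $M$. By a theorem of Pezzana \cite{Pez}, the manifold $M$ has a triangulation with exactly four vertices in which the vertices of each tetrahedron are distinct. Its dual is a simple polyhedron, all of whose regions are discs, that divides $M$ into four pairwise adjacent balls $B_0,\dots,B_3$.

\begin{proof}[Proof of Theorem~\ref{other}]
Identify $B_0$ with $O^-\cup(\Sigma\times[0,h])$. The other three balls divide $\Sigma\times\{h\}$ into discs along a connected cubic graph $J$. Arrange that $A$ lies underneath the interior of a disc that belongs to $B_1$, and that $G$ is fine and transverse to $J$.

Carry out the construction of Section~\ref{construction} with $\K=\{K\}$ and two changes. First, the colours $2$ and $3$ are used only for their root cells. Second, $B_1,B_2,B_3$ become chambers. The ball $B_1$ is colourless, and the cutter ends on it. For $j=2,3$ the ball $B_j$ has colour $j$, and a further wire of colour $j$ rises to it from the root cell of $j$. These two wires lie above the last tour, are disjoint from each other and from the cutter, and touch their own root cells only where they start. All three wires end far from $J$.

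The graph $G\cup J$ is connected, so the regions in $\Sigma\times\{h\}$ are discs. The doors still join the chambers in the pattern of a tree. Chambers of the same colour meet only in doors, and so do colourless chambers. Thus the proofs of Lemmas~\ref{isdual} and~\ref{isspread} apply, and give a spread one-vertex triangulation of $M$ that satisfies (N1). By Lemma~\ref{contractlemma}, its $2$-skeleton satisfies (3).

Every edge still has the normal form in the proof of Lemma~\ref{types}, except that the sky is now the complement of the ball $O^-\cup(\Sigma\times[0,4])$ in $M$, and the arc in it is arbitrary. The two strands are again as in (i) or (ii). That proof shows that the edge meets this ball in a single arc of type $K$.
\end{proof}

A \emph{core edge} is an edge whose exterior is a solid torus.

\begin{corollary}\label{core}
Every closed, connected, orientable, irreducible $3$-manifold $M$ has infinitely many one-vertex triangulations in which no edge has a Seifert fibred exterior. In particular, no edge is a core edge or is isotopic to a fibre of a Seifert fibration of $M$.
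\end{corollary}

\begin{proof}
Apply Theorem~\ref{other} to the figure-eight knot $K$. Each edge has the form $\gamma\#K$, so its exterior is obtained by gluing the exteriors of $\gamma$ and $K$ along a meridional annulus. The meridian of $\gamma$ has infinite order in the fundamental group of its exterior. Otherwise the loop theorem would give a sphere meeting $\gamma$ transversely in one point, contradicting irreducibility. Hence the exterior of the edge contains a $\pi_1$-injective copy of the hyperbolic exterior of $K$, and so it is not Seifert fibred.
\end{proof}

\section{Conclusion}\label{conclusion}

Theorem~\ref{main} shows that nothing restricts the set of knot types of the edges in a one-vertex triangulation of $\Sp$, and that no choice of this set forces an embeddable contraction. Our triangulations are very large, and we do not control how many edges have each type. This suggests the following questions.

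\begin{question}
How many tetrahedra does a one-vertex triangulation of $\Sp$ need if all its edges are trefoils?
\end{question}

\begin{question}
Which finite multisets of knot types are formed by the edges of a one-vertex triangulation of $\Sp$?
\end{question}

\begin{question}
Does every closed orientable $3$-manifold have a one-vertex triangulation in which every edge is a hyperbolic knot?
\end{question}

\end{document}
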